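# The exact asymptotic energy of convex ridges between disclinations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gladbach and Olbermann considered a Föppl–von Kármán sheet of thickness $h$ with several disclinations and a convex out-of-plane displacement. They bounded its minimal energy between $c\,h^{4/3}(\log\frac1h)^{-1/2}$ and $C\,h^{4/3}$. We show that neither bound is sharp: the minimal energy is $(C_*+o(1))\,h^{4/3}(\log\frac1h)^{-1/3}$. The constant $C_*$ is the minimum of a strictly convex problem for planar convex sets, and has a closed form for two disclinations. We also determine the width and the cross-section of the ridges of all almost minimizers.

## 1. Introduction

### 1.1 Setting and previous results

Let $\Omega\subset\mathbb R^2$ be bounded, open and convex, with $C^{1,1}$ boundary. Let $a_1,\dots,a_N\in\Omega$ be distinct, with $N\ge2$, and let $\bar\mu=\sum_i\sigma_i\delta_{a_i}$ with $\sigma_i>0$. The Monge–Ampère measure of a convex function $v$ is $\mu_v(A)=|\partial v(A)|$. Let $v_0\in C(\overline\Omega)$ be the convex solution of $\mu_{v_0}=\bar\mu$ with $v_0=0$ on $\partial\Omega$. Consider the energy

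$$E_h(\mathbf u,v)=\int_\Omega|\nabla\mathbf u+\nabla\mathbf u^T+\nabla v\otimes\nabla v-\nabla v_0\otimes\nabla v_0|^2+h^2|\nabla^2v|^2\,dx$$

(with Frobenius norms) on the class

$$\mathcal A=\{(\mathbf u,v)\in W^{1,2}(\Omega;\mathbb R^2)\times W^{2,2}(\Omega):\ v\text{ convex},\ v=0\text{ on }\partial\Omega\}.$$

To our knowledge, the best previous result is that of Gladbach and Olbermann [GO, Theorem 1.1]: for small $h$,

$$c\,h^{4/3}\left(\log\tfrac1h\right)^{-1/2}\le\inf_{\mathcal A}E_h\le C\,h^{4/3}.\tag{1.1}$$

The assumption $N\ge 2$ is implicit there, since for $N=1$ there is no ridge.

Without convexity, [GO] gives the upper bound $Ch^{5/3}$, building on [CM]. Lower bounds of that order are known for ridges with tensile boundary conditions [V, CM]. For single conical singularities see [O, KMP, CD]. We keep the hypotheses of (1.1), including convexity.

### 1.2 The new result

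Throughout the paper,

$$L=\log\tfrac1h,\qquad w=h^{2/3}L^{1/3},\qquad \mathcal E_h=h^{4/3}L^{-1/3}=\frac{h^2}{w}=\frac{w^2}{L}.$$

For $i\ne j$ put

$$P_i=\partial v_0(a_i),\qquad F_{ij}=P_i\cap P_j,\qquad l_{ij}=|a_j-a_i|,\qquad e_{ij}=\frac{a_j-a_i}{l_{ij}}.$$

The set $F_{ij}$ is empty, a point, or a segment orthogonal to $e_{ij}$. We call $\{i,j\}$ a *ridge* if the length $J_{ij}$ of $F_{ij}$ is positive. In that case $J_{ij}$ is the jump of $\nabla v_0$ across $[a_i,a_j]$, and we write $\bar p_{ij}$ for the midpoint of $F_{ij}$. Let $\mathcal R$ be the set of ridges, as unordered pairs.

For a nonempty compact convex set $K\subset\mathbb R^2$, let $H_K(p)=\max_{x\in K}p\cdot x$ be its support function. Let $S_K=H_K''+H_K$ be its length measure on $S^1$. Thus $S_K(\{e\})$ is the length of the face of $K$ with outer normal $e$.

For an $N$-tuple $\mathbf K=(K_1,\dots,K_N)$ of such sets, put

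$$m_{ij}=S_{K_i}(\{e_{ij}\}),\qquad \bar m_{ij}(t)=(1-t)m_{ij}+t\,m_{ji},$$

$$\mathcal F(\mathbf K)=6\sum_{i=1}^N\int_{S^1}H_{K_i}^2\,d\theta+\sum_{\{i,j\}\in\mathcal R}\frac{l_{ij}J_{ij}^4}{32}\int_0^1\frac{dt}{\bar m_{ij}(t)}.$$

**Theorem 1 (energy).** The functional $\mathcal F$ has a unique minimizer $\mathbf K^*$, and

$$\lim_{h\to0}\ \frac{\inf_{\mathcal A}E_h}{h^{4/3}(\log\frac1h)^{-1/3}}=C_*:=\mathcal F(\mathbf K^*)\in(0,\infty).$$

For $N=2$ one has $C_*=\frac3{16}\left(3\pi\,l_{12}^2J_{12}^8\right)^{1/3}$.

Fix $r_*>0$ such that the balls $B(a_i,4r_*)$ are disjoint and contained in $\Omega$. Given convex functions $v_h$, define measures $\nu_{i,h}\ge0$ on $S^1$ by

$$\int f\,d\nu_{i,h}=\frac1w\int_{B(a_i,r_*)}|x-a_i|\,f\Big(\frac{x-a_i}{|x-a_i|}\Big)\,d\mu_{v_h}(x).$$

**Theorem 2 (shape).** Suppose $(\mathbf u_h,v_h)\in\mathcal A$ and $E_h(\mathbf u_h,v_h)/\mathcal E_h\to C_*$. Then $\nu_{i,h}\rightharpoonup S_{K_i^*}$ for every $i$. Moreover, for every ridge $\{i,j\}$ and every $Y>0$,

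$$e_{ij}^\perp\cdot\Big(\nabla v_h\big((1-t)a_i+ta_j+wy\,e_{ij}^\perp\big)-\bar p_{ij}\Big)\ \longrightarrow\ \frac{J_{ij}}2\operatorname{sgn}(y)\left(1-\exp\Big(-\frac{J_{ij}^2|y|}{8\bar m_{ij}(t)}\Big)\right)$$

in $L^2((0,1)\times(-Y,Y))$, where $\bar m_{ij}$ is computed from $\mathbf K^*$.

So each ridge has an exponential cross-section. Its width is of order $h^{2/3}(\log\frac1h)^{1/3}$ and varies affinely along the ridge.

### 1.3 Idea and credits

Here is the heuristic behind the proof. Rounding a ridge to width $w$ forces curvature along it, with $\int\min_i|x-a_i|\,d\mu_v\gtrsim w$. If this curvature sits at a single length scale, it costs membrane energy $w^2$. If it is split evenly among about $L$ dyadic scales, it costs only $L(w/L)^2=w^2/L$. Balancing this against the bending energy $h^2/w$ gives the scaling.

The saving requires the curvature at each scale to have its barycentre at the vertex, so compensating curvature must be added in other directions. A nonnegative measure on $S^1$ with barycentre zero is the length measure of a convex set. This is the origin of the sets $K_i$.

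From [GO] we take the reduction in Lemma 3, the combination of Hölder and Alexandrov estimates in Step 1 of Section 3, and the idea of testing with functions that behave like $|x-a_i|$. Lemma 4 is a dual form of their description of $v_0$. Lemma 6 uses the Modica–Mortola trick. The multiscale construction and the sharp lower bound, both carried out for the Legendre transform, are new. We do not use (1.1).

## 2. Preliminaries

Constants $c,C>0$ are independent of $h$, and $h$ is always small.

For convex $v\in C(\overline\Omega)$ let $v^*(p)=\max_{x\in\overline\Omega}(p\cdot x-v(x))$. The set of maximizers is $\partial v^*(p)$, and

$$\mu_v(A)=|\{p:\nabla v^*(p)\in A\}|\qquad\text{for Borel }A\subset\Omega.\tag{2.1}$$

We also use the following standard facts [F, R, S].

* If convex functions $f_n$ converge locally uniformly to $f$, then $\mu_{f_n}\rightharpoonup\mu_f$. Also, for compact $Q$, the set $\partial f_n(Q)$ lies in an $o(1)$-neighbourhood of $\partial f(Q)$.
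* The Dirichlet problem defining $v_0$ has a unique convex solution.
* (Alexandrov's estimate.) If $O\subset\mathbb R^2$ is bounded, open and convex, and $f\in C(\overline O)$ is convex and vanishes on $\partial O$, then $|f(x)|^2\le C\operatorname{diam}(O)\operatorname{dist}(x,\partial O)\,\mu_f(O)$.
* Every $H\in L^2(S^1)$ with $H''+H\ge0$ in distributions is the support function of a compact convex set.

### 2.1 Elimination of the in-plane displacement

Put

$$D(v)=\sup\Big\{\int\varphi\,d(\mu_v-\bar\mu):\ \varphi\in C_c^\infty(\Omega),\ \|\nabla^2\varphi\|_{L^2}\le1\Big\}.$$

**Lemma 3** ([GO, Lemma 3.1], where the equality is credited to I. Tobasco)**.** For convex $v\in W^{2,2}(\Omega)$,

$$\inf_{\mathbf u}E_h(\mathbf u,v)=I_h(v):=4D(v)^2+h^2\|\nabla^2v\|_{L^2}^2.$$

*Proof.* A symmetric $L^2$ matrix field is orthogonal to all symmetrized gradients exactly when its extension by zero is divergence free. These fields are the Airy fields $\operatorname{cof}\nabla^2\varphi$ with $\varphi\in W_0^{2,2}(\Omega)$. Let $M=\nabla v\otimes\nabla v-\nabla v_0\otimes\nabla v_0$. Mollification and integration by parts give

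$$\int M:\operatorname{cof}\nabla^2\varphi\,dx=-2\int\varphi\,d(\mu_v-\bar\mu)\qquad(\varphi\in C_c^\infty(\Omega)).$$

So the $L^2$ distance from $M$ to the symmetrized gradients is $2D(v)$. ∎

### 2.2 The Legendre transform of $v_0$

Put $b_i=-v_0(a_i)>0$ and

$$U_0=H_{\overline\Omega},\qquad U_i(p)=a_i\cdot p+b_i\quad(1\le i\le N).$$

By (2.1), $\nabla v_0^*\in\partial\Omega\cup\{a_1,\dots,a_N\}$ almost everywhere. Hence $v_0^*=\max_{0\le k\le N}U_k$. For $i\ge1$ we therefore have

$$P_i=\{\gamma_i\le0\},\qquad\text{where }\gamma_i=\max_{0\le k\le N,\ k\ne i}U_k-U_i .$$

The *cell* $P_i$ is compact and convex, with area $\sigma_i$. Outside the cells, $\partial v_0^*\subset\partial\Omega$, so $v_0$ is Lipschitz. The sets $\{U_i=U_k\}$ with $k\neq i$ are null, because the two gradients differ almost everywhere. If $F_{ij}$ is nonempty, it equals $P_i\cap\{U_i=U_j\}$, which is the face of $P_i$ with outer normal $e_{ij}$.

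**Lemma 4.**

(a) There is a point $z_i$ with $\gamma_i(z_i)<0$. For $y\in\partial P_i$ and $s\ge0$ we have $\gamma_i(y+s(y-z_i))\ge cs$.

(b) If $F_{ij}\neq\emptyset$, then $\operatorname{dist}(p,F_{ij})\le C\big(\gamma_i(p)_++|U_i(p)-U_j(p)|\big)$ for all $p$.

(c) Let $\{i,j\}\in\mathcal R$ and $k\in\{0,\dots,N\}\setminus\{i,j\}$. On $F_{ij}$, the function $U_i-U_k$ is at least $c$ times the distance to the endpoints of $F_{ij}$.

(d) Every $i$ belongs to a ridge. If $\{i,j\}\in\mathcal R$, then $\partial v_0=F_{ij}$ on the open segment $(a_i,a_j)$. These open segments are pairwise disjoint and contain no $a_k$.

*Proof.* (a) The point exists because $|P_i|>0$ and $\{\gamma_i=0\}$ is null. The inequality follows from the convexity of $\gamma_i$.

(b) By Lipschitz continuity it suffices to treat $p$ on the line $\Sigma=\{U_i=U_j\}$. The set $F_{ij}$ is the intersection of the intervals $\Sigma_k=\Sigma\cap\{U_k\le U_i\}$. So it suffices to show $\operatorname{dist}(p,\Sigma_k)\le C(U_k-U_i)_+(p)$ for each $k$.

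For $k\ge1$ this is clear, since $U_k-U_i$ is affine. For $k=0$ the interval is bounded, and the estimate follows from convexity provided $U_0<U_i$ somewhere on $\Sigma$. This last property is symmetric in $i$ and $j$, so assume $b_j\ge b_i$. Then $U_j-U_i$ is nonnegative at $0$ and negative at $z_i$. Hence $\Sigma$ meets the segment $[0,z_i]$, on which $U_0<U_i$.

(c) The function $U_i-U_k$ is concave and nonnegative on $F_{ij}$. It suffices to show that it does not vanish identically there. Suppose it does.

If $k\ge1$, then $U_i,U_j,U_k$ agree on a line, so one of them is a strict convex combination of the other two. Its cell is then null, which is impossible.

If $k=0$, then $U_0$ is affine on $F_{ij}$. Since $\partial\Omega$ is $C^1$, this forces $F_{ij}$ to lie on a ray from the origin. Then $U_i=U_0$ on the whole ray, which contradicts $b_i>0$.

(d) The set $O=\bigcup_{k\ge1}\{U_k>U_0\}$ is open and star-shaped about $0$. It is covered by the cells and meets each of them in positive area. If $i$ belonged to no ridge, removing the finite set $\bigcup_{j\neq i}F_{ij}$ would disconnect $O$, which is impossible.

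For a ridge, $v_0$ has a common supporting plane at $a_i$ and $a_j$, so it is affine on $[a_i,a_j]$. Therefore $\partial v_0=P_i\cap P_j$ on the open segment. The last assertion follows because distinct ridges have distinct sets $F_{ij}$ by (c), and $|\partial v_0(a_k)|>0$. ∎

We call the vectors $e_{ij}$ with $\{i,j\}\in\mathcal R$ the *ridge directions at $i$*.

### 2.3 The limit problem

**Lemma 5.** The functional $\mathcal F$ has a unique minimizer $\mathbf K^*$, and $0<\mathcal F(\mathbf K^*)<\infty$. For each $i$:

(a) $K_i^*$ is a polygon or a segment, and every ridge direction at $i$ is an atom of $S_{K^*_i}$.

(b) $H_{K_i^*}$ is orthogonal to $\cos\theta$ and $\sin\theta$.

(c) If two distinct atoms of $S_{K_i^*}$ are not ridge directions, then each open arc between them contains a ridge direction.

*Proof.* The functional is finite for the Minkowski sums $K_i=\sum_{j\ne i}[-e_{ij}^\perp,e_{ij}^\perp]$. If $x\in K$, then $\int H_K^2\ge\frac\pi2|x|^2$, so minimizing sequences are bounded. Face lengths are upper semicontinuous under Hausdorff convergence. Blaschke's selection theorem and Fatou's lemma now give a minimizer.

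Both $H_{K_i}$ and $m_{ij}$ are linear under Minkowski combinations. So $\mathcal F$ is strictly convex and the minimizer is unique. The minimum is positive because $\mathcal R\ne\emptyset$. Its finiteness forces $m_{ij}>0$ for all ridges.

Translating $K=K_i^*$ does not change any $m_{ij}$, so minimality gives (b). This says that the Steiner point of $K$ is $0$. Hence $0$ lies in the relative interior of $K$ [S, §1.7].

Let $K'$ be the convex hull of $0$ and the faces of $K$ in the ridge directions. It has the same faces in these directions, and $0\le H_{K'}\le H_K$. So $K'=K$. Since $0$ is not an extreme point, every extreme point of $K$ is an endpoint of one of these faces. This gives (a). It also shows that of any two consecutive edge normals at least one is a ridge direction, which gives (c). ∎

### 2.4 A one-dimensional inequality

**Lemma 6.** Let $\kappa>0$, and let $g\in W^{1,2}_{\rm loc}(\mathbb R)$ satisfy $g'\in L^2$ and $\frac12\int(g-\kappa\operatorname{sgn}y)^2dy\le m<\infty$. Then $m>0$ and

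$$\int (g')^2\,dy\ge\frac{\kappa^4}{2m}.$$

Equality holds only for $g=\kappa\operatorname{sgn}(y)\big(1-e^{-\kappa^2|y|/(2m)}\big)$.

*Proof.* Put $f=\kappa-g\operatorname{sgn}y$. It belongs to $W^{1,2}$ on each half-line, and

$$\kappa^2+g(0)^2=\tfrac12f(0+)^2+\tfrac12f(0-)^2=\int fg'\,dy\le\sqrt{2m}\,\|g'\|_{L^2}.$$

Equality in the lemma forces $g(0)=0$ and $g'=\kappa^2f/(2m)$. ∎

## 3. The lower bound

**Proposition 7.** Let $h\to0$ along a sequence. Let $v_h\in W^{2,2}(\Omega)$ be convex, vanish on $\partial\Omega$, and satisfy $I_h(v_h)\le C\mathcal E_h$. Then there are a subsequence and a tuple $\mathbf K$ such that $\nu_{i,h}\rightharpoonup S_{K_i}$ for each $i$, and

$$\liminf\frac{4D(v_h)^2}{\mathcal E_h}\ge6\sum_i\int_{S^1} H_{K_i}^2,\tag{3.1}$$

$$\liminf\ w\int_\Omega|\nabla^2v_h|^2\ge\sum_{\{i,j\}\in\mathcal R}\frac{l_{ij}J_{ij}^4}{32}\int_0^1\frac{dt}{\bar m_{ij}(t)}.\tag{3.2}$$

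In particular, $\liminf I_h(v_h)/\mathcal E_h\ge\mathcal F(\mathbf K)$ along the subsequence.

*Proof.* Write $v=v_h$, $u=v^*$, $X=\nabla u$ and $D=D(v)$. We have

$$D\le CwL^{-1/2}\le Ch^{2/3},\qquad \|v\|_{W^{2,2}}\le Ch^{-1/3}.$$

Passing to a subsequence, we may assume $D\sqrt L/w\to D_\infty$.

**Step 1: $v\to v_0$ uniformly.** Let $\varrho=h^{2/5}$. By the embedding $W^{2,2}\subset C^{0,9/10}$, within distance $\varrho$ of $\partial\Omega$ we have

$$|v|\le\eta_h:=Ch^{-1/3}\varrho^{9/10}\to0.$$

Take a cutoff $\zeta\in C_c^\infty(\Omega;[0,1])$ that equals $1$ at distance at least $\varrho$ from $\partial\Omega$ and has $\|\nabla^2\zeta\|_{L^2}\le C\varrho^{-3/2}$. Testing with $\zeta$ gives

$$\mu_v(\{v<-\eta_h\})\le\bar\mu(\Omega)+CD\varrho^{-3/2}\le C.$$

Alexandrov's estimate on the convex set $\{v<-\eta_h\}$ then yields

$$|v(x)|\le\eta_h+C\operatorname{dist}(x,\partial\Omega)^{1/2}.$$

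So every subsequence has a further subsequence converging uniformly to a convex function with zero boundary values. Since $D\to0$, the Monge–Ampère measure of the limit is $\bar\mu$. By uniqueness $v\to v_0$, and hence $u\to v_0^*$, uniformly.

**Step 2: the sets $K_i$ and (3.1).** Testing with fixed cutoffs gives $\mu_v(B(a_i,r_*))\le C$ and

$$\mu_v(A)\le C(A)\,D\qquad\text{for compact }A\subset\Omega\setminus\{a_1,\dots,a_N\}.\tag{3.3}$$

A cutoff for a dyadic annulus of radius $r$ has Hessian of $L^2$ norm at most $C/r$. Summing over such annuli gives

$$\mu_v(\{r\le|x-a_i|\le r_*\})\le CD/r\qquad(0<r\le r_*).\tag{3.4}$$

Consequently

$$\int_{B(a_i,wL)}|x-a_i|\,d\mu_v\le C\int_0^{wL}\min\Big(1,\frac{w}{r\sqrt L}\Big)dr\le C\,\frac{w\log L}{\sqrt L}=o(w).\tag{3.5}$$

Let $\chi$ be a smooth cutoff that equals $1$ on $[wL,r_*]$, is supported in $[wL/2,2r_*]$, and satisfies $|r\chi'|+|r^2\chi''|\le C$. Given $f_1,\dots,f_N\in C^\infty(S^1)$, put $\varphi=\chi(r)\,rf_i(\theta)$ in polar coordinates around each $a_i$, and $\varphi=0$ elsewhere. Since $|\nabla^2(rf(\theta))|=|f''+f|/r$,

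$$\|\nabla^2\varphi\|_{L^2}^2=\log\frac{r_*}{wL}\,\sum_i\|f_i''+f_i\|_{L^2}^2+O(1),\qquad\log\frac{r_*}{wL}=\Big(\frac23+o(1)\Big)L.$$

By (3.3) and (3.5), $\int\varphi\,d(\mu_v-\bar\mu)=w\sum_i\int f_i\,d\nu_{i,h}+o(w)$. Therefore

$$\limsup\Big|\sum_i\int f_i\,d\nu_{i,h}\Big|\le\sqrt{\tfrac23}\,D_\infty\Big(\sum_i\|f_i''+f_i\|_{L^2}^2\Big)^{1/2}.$$

The choice $f_i=1$ shows that the measures $\nu_{i,h}$ are bounded. So along a subsequence $\nu_{i,h}\rightharpoonup\nu_i\ge0$. By the Riesz representation theorem, $\nu_i=H_i''+H_i$ for functions $H_i$ with $\sum_i\|H_i\|_{L^2}^2\le\frac23D_\infty^2$. Each $H_i$ is the support function of a set $K_i$. Since $4D^2/\mathcal E_h\to4D_\infty^2$, this proves (3.1).

**Step 3: $u$ is almost affine inside the cells.** Put $\Psi_i(p)=u(p)-a_i\cdot p+v(a_i)$. We claim that

$$\Psi_i\le C(Q_0)\,D\qquad\text{on every compact }Q_0\subset\operatorname{int}P_i.\tag{3.6}$$

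Choose $\beta>0$ such that the closed $\beta$-neighbourhood of $Q_0$ lies in $\operatorname{int}P_i$. By Step 1, $\partial u$ maps this neighbourhood into $B(a_i,r_*)$.

Let $p\in Q_0$, $x\in\partial u(p)$ and $r=|x-a_i|$, and suppose $r>0$. Consider the points $p'\in B(p,\beta)$ for which $p'-p$ makes an angle at most $\pi/3$ with $x-a_i$. For almost all of them, monotonicity of $\partial u$ gives

$$(X(p')-a_i)\cdot(p'-p)\ge(x-a_i)\cdot(p'-p)\ge\tfrac r2|p'-p|,$$

so $|X(p')-a_i|\ge r/2$. By (2.1) and (3.4), $\pi\beta^2/3\le CD/r$. Thus $r\le CD$.

Now $\Psi_i(p)=p\cdot(x-a_i)-v(x)+v(a_i)$, and $v$ is Lipschitz on $B(a_i,r_*)$ uniformly in $h$. This proves (3.6).

**Step 4: the width of a ridge.** Fix $\{i,j\}\in\mathcal R$ and write $l=l_{ij}$, $\kappa=J_{ij}/2$. The boundary condition is no longer needed. After a rigid motion and subtraction of the same linear function from $v$ and $v_0$, we may assume

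$$a_i=(0,0),\qquad a_j=(l,0),\qquad F_{ij}=\{0\}\times[-\kappa,\kappa].$$

For $t\in[0,1]$ define the nonnegative convex function

$$\Gamma_t(q)=\max_{y:\,(tl,y)\in\overline\Omega}\big(qy-v(tl,y)+v(tl,0)\big).$$

We claim that for every $\kappa'\in(0,\kappa)$,

$$\limsup\frac1w\int_{-\kappa'}^{\kappa'}\Gamma_t(q)\,dq\le\bar m_{ij}(t).\tag{3.7}$$

By Lemma 4(c) there is $s_0>0$ such that $U_i$ and $U_j$ strictly exceed all other $U_k$ on $Q=[-s_0,s_0]\times[-\kappa',\kappa']$. The left side of $Q$ lies in $\operatorname{int}P_i$ and the right side lies in $\operatorname{int}P_j$. By Step 1, $X(Q)$ lies in an $o(1)$-neighbourhood of $[a_i,a_j]$.

Convexity gives $v(tl,0)\le(1-t)v(a_i)+tv(a_j)$. Hence, for every $s$,

$$\Gamma_t(q)\le u(s,q)-stl+v(tl,0)\le(1-t)\Psi_i(s,q)+t\Psi_j(s,q).$$

Let $s(q)$ minimize $u(s,q)-sl/2$ over $[-s_0,s_0]$. Within this interval, $X_1\le l/2$ to the left of $s(q)$ and $X_1\ge l/2$ to the right. For almost every $q$,

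$$\Psi_i(s(q),q)=\Psi_i(-s_0,q)+\int_{-s_0}^{s(q)}X_1\,ds,\qquad\Psi_j(s(q),q)=\Psi_j(s_0,q)+\int_{s(q)}^{s_0}(l-X_1)\,ds.$$

Using (3.6), we obtain for all $t\in[0,1]$

$$\int_{-\kappa'}^{\kappa'}\Gamma_t\,dq\le CD+(1-t)M_i+tM_j,\tag{3.8}$$

where

$$M_i=\int_{Q\cap\{0<X_1\le l/2\}}X_1\,dp,\qquad M_j=\int_{Q\cap\{l/2\le X_1<l\}}(l-X_1)\,dp.$$

By Lemma 4(d), (2.1) and (3.3), the part of $M_i$ where $|X|\ge r_*$ is $O(D)$. So $M_i\le w\,\nu_{i,h}(S^1)+CD\le Cw$, and likewise $M_j\le Cw$.

The same argument applies with any $\kappa''\in(\kappa',\kappa)$ in place of $\kappa'$, and gives $\int_{-\kappa''}^{\kappa''}\Gamma_t\le Cw$. Since $\Gamma_t$ is convex and nonnegative, its subgradients on $[-\kappa',\kappa']$ are bounded by $Cw$, uniformly in $t$.

If $p=(s,q)\in Q$ and $X_1(p)=tl$ with $0<t<1$, then $X_2(p)$ is a maximizer in the definition of $\Gamma_t(q)$. So $X_2(p)\in\partial\Gamma_t(q)$, and $|X_2(p)|\le Cw$.

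It follows that in the part of $M_i$ where $wL\le|X|<r_*$, the direction of $X$ is within $C/L$ of $e_{ij}$. The part where $|X|<wL$ is $o(w)$ by (3.5). Thus for every closed arc $A\subset S^1$ with $e_{ij}$ in its interior,

$$M_i\le w\,\nu_{i,h}(A)+o(w).$$

Let $h\to0$ and then shrink $A$ to $\{e_{ij}\}$. This gives $\limsup M_i/w\le m_{ij}$. Likewise $\limsup M_j/w\le m_{ji}$. Since $D=o(w)$, (3.8) now implies (3.7).

**Step 5: the bending energy.** Put $g_h(t,y)=\partial_2v(tl,wy)$ and

$$W^{ij}_h(t)=\int_{\{w|y|<c_0\min(t,1-t)\}}|\partial_yg_h(t,y)|^2\,dy.$$

By Lemma 4(d), for small $c_0>0$ the corresponding open rhombi around the ridges are disjoint subsets of $\Omega$. Hence

$$w\int_\Omega|\nabla^2v|^2\ge\sum_{\{i,j\}\in\mathcal R}l_{ij}\int_0^1W_h^{ij}(t)\,dt.\tag{3.9}$$

Fix $t\in(0,1)$ such that every slice $g_h(t,\cdot)$ in the sequence is in $W^{1,2}$; almost every $t$ has this property. Consider any subsequence along which $W_h^{ij}(t)$ has a finite limit. By Step 1 and Lemma 4(d), $|g_h(t,\cdot)|\le\kappa+o(1)$ locally uniformly. So a further subsequence of $g_h(t,\cdot)$ converges locally uniformly to a function $g$ with $|g|\le\kappa$ and $\int(g')^2\le\lim W^{ij}_h(t)$.

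Since $g_h(t,\cdot)$ is nondecreasing, for each fixed $Y$ we have

$$\frac{\Gamma_t(q)}w\ge\max_{|y|\le Y}\int_0^y(q-g_h)=\int_0^Y(q-g_h)_+\,dy+\int_{-Y}^0(g_h-q)_+\,dy.$$

Integrate over $|q|\le\kappa'$, let $h\to0$ using (3.7), and then let $Y\to\infty$ and $\kappa'\to\kappa$. The result is

$$\frac12\int_{\mathbb R}(g-\kappa\operatorname{sgn}y)^2\,dy\le\bar m_{ij}(t).\tag{3.10}$$

Lemma 6 now gives

$$\liminf W_h^{ij}(t)\ge\frac{J_{ij}^4}{32\,\bar m_{ij}(t)}\qquad\text{for almost every }t,\tag{3.11}$$

with $1/0=\infty$. Together with (3.9) and Fatou's lemma, this proves (3.2). ∎

## 4. The upper bound

**Proposition 8.** For every $\eta>0$ there are convex functions $v_h\in W^{2,\infty}(\Omega)$, vanishing on $\partial\Omega$, with

$$\limsup_{h\to0}I_h(v_h)/\mathcal E_h\le(1+\eta)\,\mathcal F(\mathbf K^*).$$

We add a small convex function to each $U_i$ and take the Legendre transform of the maximum. In this section $m_{ij}$ refers to $\mathbf K^*$, $H_i=H_{K_i^*}$, and constants may depend on $\eta$.

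### 4.1 Parameters and profiles

Set

$$r_0=wL^7,\quad r_1=L^{-4},\quad\rho=L^{-3},\quad\varepsilon=wL^{-2},\quad\Lambda=\log\frac{r_1}{r_0},\quad\delta=\frac w{1+\Lambda},$$

and let $\tau(s)=\delta/\max(s,r_0)$ for $0<s<r_1$. Then

$$\Lambda=\Big(\frac23+o(1)\Big)L,\qquad\int_0^{r_1}\tau\,ds=w,\qquad cwL^3\le\tau\le CL^{-8}.\tag{4.1}$$

For each ridge, with $\kappa=J_{ij}/2$, fix an even, positive, convex, Lipschitz function $G_{ij}=G_{ji}$ on $\mathbb R$. We require that it be $C^2$ with $G_{ij}''>0$ on $[-\kappa,\kappa]$, and that

$$\int_{-\kappa}^\kappa G_{ij}\,dq=1,\qquad\int_{-\kappa}^\kappa\frac{dq}{G_{ij}''}\le(1+\eta)\frac{J_{ij}^4}{32}.\tag{4.2}$$

To construct it, solve $G''=(\kappa+\beta-|q|)^{-1}$ on $[-\kappa,\kappa]$ with $G(0)=\beta$ and $G'(0)=0$, and extend $G$ by its tangent lines. As $\beta\downarrow0$, the integrals of $G$ and $1/G''$ over $[-\kappa,\kappa]$ tend to $\kappa^2/2$ and $\kappa^2$. Their product tends to $J_{ij}^4/32$, so for small $\beta$ a multiple of $G$ satisfies (4.2).

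Finally, put $q_{ij}(p)=(p-\bar p_{ij})\cdot e_{ij}^\perp$.

### 4.2 The perturbation of one cell

Fix $i$. By Lemma 5, $S_{K_i^*}=\sum_{e\in\mathcal N_i}m_e\delta_e$, where $m_e>0$ and the finite set $\mathcal N_i$ contains all ridge directions at $i$. For $e\in\mathcal N_i$ put

$$d_e(p)=H_{P_i}(e)-e\cdot p.$$

This affine function is nonnegative on $P_i$. For $0<s<r_1$ define a depth $T_e(s,p)$ as follows.

* If $e=e_{ij}$ is a ridge direction, let $T_e(s,p)=m_e\tau(s)\,G_{ij}(q_{ij}(p))$.
* Otherwise, let $T_e(s,p)=T_e(s)$ be the number with $|P_i\cap\{d_e<T_e(s)\}|=m_e\tau(s)$.

In the second case $T_e\le C\sqrt{\tau}$, because a cap of $P_i$ of small depth $T$ contains a copy of $P_i$ scaled by $cT$. So in both cases $T_e\le CL^{-4}$ for $p$ in a bounded set. Also, $T_e$ is convex in $p$, and continuous and nonincreasing in $s$.

Define the nonnegative convex functions

$$\psi_e(p)=\int_0^{r_1}\big(T_e(s,p)-d_e(p)\big)_+\,ds,\qquad\psi_i(p)=\varepsilon\sqrt{1+|p|^2}+\sum_{e\in\mathcal N_i}\psi_e(p).$$

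On $\mathbb R^2$ they satisfy

$$|\nabla\psi_i|\le Cr_1,\qquad\psi_i(p)\le Cr_1(1+|p|).\tag{4.3}$$

Let $A_e(s)=\{p\in P_i:d_e(p)<T_e(s,p)\}$, and let $R_e(p)$ be the measure of $\{s\in(0,r_1):p\in A_e(s)\}$. Then $\{R_e>s\}=A_e(s)$ for $0<s<r_1$.

**Lemma 9.** For distinct $e,e'\in\mathcal N_i$,

$$|A_e(s)|=m_e\tau(s)+O(\tau(s)^2),\qquad|A_e(s)\cap A_{e'}(s)|\le C\tau(s)^{3/2}.\tag{4.4}$$

Moreover,

$$\int_{P_i}\Big|\nabla\psi_i-\sum_eR_e\,e\Big|\,dp\le CwL^{-2},\qquad\int_{P_i}\min(R_e,R_{e'})\,dp\le CwL^{-4},\tag{4.5}$$

and for every fixed $a\ge0$,

$$|\{p\notin P_i:\gamma_i(p)\le\psi_i(p)+aw\}|\le C(a)\,w.\tag{4.6}$$

*Proof.* The first formula in (4.4) holds by definition unless $e=e_{ij}$ is a ridge direction. In that case $U_i-U_j=l_{ij}d_e$. Use the coordinates $d=d_e$ and $q=q_{ij}$, and put $\kappa=J_{ij}/2$. Convexity and Lemma 4(b) give

$$\{0\le d\le c,\ |q|\le\kappa-Cd\}\subset P_i\subset\{d\ge0,\ |q|\le\kappa+Cd\}.$$

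The formula then follows from the normalization in (4.2).

Next consider the intersection. If one of $e,e'$ is a ridge direction, the two sets lie in strips of widths $C\tau$ and $C\sqrt\tau$. These strips are transversal, or else $e'=-e$ and they are disjoint. The bound follows.

If neither is a ridge direction, we claim that $d_e$ and $d_{e'}$ have no common zero $z\in P_i$. Otherwise $e'\ne-e$, and for every direction $e''$ in the shorter open arc between $e$ and $e'$, the face of $P_i$ with normal $e''$ is $\{z\}$. By Lemma 5(c), one such $e''$ is a ridge direction, whose face has positive length. This is a contradiction. Hence $d_e+d_{e'}\ge c$ on $P_i$, and the two sets are disjoint.

For almost every $p\in P_i$,

$$\nabla\psi_e(p)=\int_0^{r_1}\mathbf 1_{A_e(s)}(p)\,\big(e+\nabla_pT_e(s,p)\big)\,ds,\qquad|\nabla_pT_e|\le C\tau(s).$$

So the first integral in (4.5) is at most $C\varepsilon+C\int\tau^2ds$. The second equals $\int|A_e(s)\cap A_{e'}(s)|\,ds$. Both bounds follow from (4.1) and (4.4).

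The gradient formula also gives $\int_{P_i}|\nabla\psi_i|\le Cw$. On a fixed ball around $z_i$ we have $\psi_i\le C\varepsilon$. The Poincaré and trace inequalities in $W^{1,1}$ therefore give

$$\int_{\partial P_i}\psi_i\,d\mathcal H^1\le Cw.$$

Write a point of the set in (4.6) as $y+s(y-z_i)$ with $y\in\partial P_i$ and $s>0$. Lemma 4(a) and (4.3) give $cs\le\psi_i(y)+Cr_1s+aw$. Hence $s\le C(\psi_i(y)+aw)\le1$. Integrating over $y\in\partial P_i$ proves (4.6). ∎

### 4.3 Adjusting the masses

Let $\lambda_\pm=1\pm Mw$, with a constant $M$ to be chosen. For $\lambda\in[\lambda_-,\lambda_+]^N$ put

$$u_0=U_0,\qquad u_i(p)=a_i\cdot p+\lambda_ib_i+\psi_i(p),\qquad u=\max_{0\le k\le N}u_k,\qquad P_i^\lambda=\{u=u_i\}.$$

Since $U_0(p)\ge a_i\cdot p+c|p|$, the cells $P_1^\lambda,\dots,P_N^\lambda$ lie in a fixed open ball $B_R$. By (4.3), the gradients of different $u_k$ differ almost everywhere. So the sets $\{u_k=u_{k'}\}$ with $k\ne k'$ are null, and $|P_i^\lambda|$ is continuous in $\lambda$.

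**Lemma 10.** For a suitable $M$ and all small $h$, there is $\lambda$ such that $|P_i^\lambda|=\sigma_i$ and $|P_i^\lambda\triangle P_i|\le Cw$ for all $i$.

*Proof.* First let all components of $\lambda$ equal the same number $\bar\lambda\in\{\lambda_-,\lambda_+\}$. If $\bar\lambda p\in P_i^\lambda$, then the nonnegativity of the $\psi_k$ and (4.3) give

$$\gamma_i(p)\le\psi_i(\bar\lambda p)/\bar\lambda\le\psi_i(p)+CMr_1w\le\psi_i(p)+w,$$

once $h$ is small depending on $M$. By (4.6), $|P_i^\lambda\setminus\bar\lambda P_i|\le Cw$.

On $\bar\lambda P_i$ we have $u_i\ge u_0$. So, up to a null set, $\bar\lambda P_i\setminus P_i^\lambda$ is covered by the sets $P_j^\lambda\setminus\bar\lambda P_j$ with $j\ge1$. Thus

$$\big||P_i^\lambda|-\bar\lambda^2\sigma_i\big|\le C_0w,$$

with $C_0$ independent of $M$. Fix $M>C_0/\min_i\sigma_i$. Then $|P_i^\lambda|-\sigma_i$ is positive for $\bar\lambda=\lambda_+$ and negative for $\bar\lambda=\lambda_-$.

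The cell $P_i^\lambda$ shrinks when any $\lambda_j$ with $j\ne i$ increases. So $|P_i^\lambda|-\sigma_i$ is positive on the whole face $\{\lambda_i=\lambda_+\}$ of the cube, and negative on the opposite face. By the Poincaré–Miranda theorem, these $N$ continuous functions have a common zero $\lambda$.

For this $\lambda$ we have $\gamma_i\le\psi_i+Cw$ on $P_i^\lambda$. So $|P_i^\lambda\setminus P_i|\le Cw$ by (4.6). The two sets have equal area, which bounds their symmetric difference. ∎

Fix this $\lambda$ and let $v=v_h$ be the Legendre transform of $u$. We have $u\ge U_0$, with equality outside $B_R$. Hence $v=+\infty$ outside $\overline\Omega$, $v=0$ on $\partial\Omega$, and

$$v(x)=\max_{|p|\le R}\big(p\cdot x-u(p)\big)\qquad(x\in\overline\Omega).\tag{4.7}$$

So $v$ is convex and $R$-Lipschitz on $\overline\Omega$, and $v^*=u$. By (2.1) and Lemma 10, for every continuous function $\phi$,

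$$\int\phi\,d(\mu_v-\bar\mu)=\sum_i\int_{P_i^\lambda}\phi_i(\nabla\psi_i(p))\,dp,\qquad\phi_i(x):=\phi(a_i+x)-\phi(a_i).\tag{4.8}$$

### 4.4 The membrane energy

**Lemma 11.** $\displaystyle\limsup_{h\to0}4D(v)^2/\mathcal E_h\le6\sum_i\|H_i\|_{L^2}^2$.

*Proof.* Let $\varphi\in C_c^\infty(\Omega)$ with $\|\nabla^2\varphi\|_{L^2}\le1$. All estimates below are uniform in $\varphi$. Define $\phi$ by restricting the Fourier transform of $\varphi$ to $\{|\xi|\le1/h\}$. Since $\|\varphi\|_{W^{2,2}(\mathbb R^2)}\le C$, Plancherel's theorem and the Cauchy–Schwarz inequality give

$$\|\nabla^2\phi\|_{L^2(\mathbb R^2)}\le1,\qquad\|\nabla\phi\|_\infty\le C\sqrt L,\qquad\|\phi-\varphi\|_\infty\le Ch.$$

Replacing $\varphi$ by $\phi$ changes $\int\varphi\,d(\mu_v-\bar\mu)$ by $O(h)$. We now make three replacements on the right side of (4.8).

1. Replace $P_i^\lambda$ by $P_i$. By Lemma 10 and (4.3), the error is $O(\sqrt L\,r_1w)$.
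2. Replace $\nabla\psi_i$ by $\sum_eR_ee$. By (4.5), the error is $O(\sqrt L\,wL^{-2})$.
3. Replace $\phi_i(\sum_eR_ee)$ by $\sum_e\phi_i(R_ee)$. Comparing both with the term having the largest $R_e$ shows that they differ by at most $C\sqrt L\sum_{e\ne e'}\min(R_e,R_{e'})$. By (4.5), the error is $O(\sqrt L\,wL^{-4})$.

By Fubini's theorem and (4.4),

$$\int_{P_i}\phi_i(R_ee)\,dp=\int_0^{r_1}|A_e(s)|\,\frac d{ds}\phi_i(se)\,ds=m_e\int_0^{r_1}\tau(s)\,\frac d{ds}\phi_i(se)\,ds+O(\sqrt L\,wL^{-8}).$$

Put $\Phi_i(s)=\sum_{e\in\mathcal N_i}m_e\phi_i(se)$. Summing and integrating by parts, we get

$$\int\varphi\,d(\mu_v-\bar\mu)=\delta\sum_i\left(\frac{\Phi_i(r_1)}{r_1}+\int_{r_0}^{r_1}\frac{\Phi_i(s)}{s^2}\,ds\right)+O(w/L).\tag{4.9}$$

Use polar coordinates $(s,\theta)$. Since $H_i''+H_i=\sum_em_e\delta_e$,

$$\Phi_i(s)=\int_{S^1}H_i\,(\partial_\theta^2\phi_i+\phi_i)\,d\theta.$$

Put also $\Theta_i(s)=\int_{S^1}H_i\,\phi_i\,d\theta$. Neither expression changes if a linear function is subtracted from $\phi_i$; for $\Theta_i$ this is Lemma 5(b). Since $\phi_i(0)=0$, the scaled Sobolev–Poincaré inequality shows that on $\overline{B(0,s)}$ the function $\phi_i$ is within $Cs\|\nabla^2\phi\|_{L^2}$ of a linear function. Hence

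$$|\Phi_i(s)|+|\Theta_i(s)|\le Cs.$$

With $e_\theta=(-\sin\theta,\cos\theta)$ we have $\nabla^2\phi_i[e_\theta,e_\theta]=s^{-2}\partial_\theta^2\phi_i+s^{-1}\partial_s\phi_i$. Therefore

$$\frac{\Phi_i}{s^2}+\Big(\frac{\Theta_i}s\Big)'=\int_{S^1}H_i\,\nabla^2\phi_i[e_\theta,e_\theta]\,d\theta.$$

Integrating in $s$ and applying the Cauchy–Schwarz inequality gives

$$\int_{r_0}^{r_1}\frac{\Phi_i}{s^2}\,ds\le\sqrt\Lambda\,\|H_i\|_{L^2}\,\|\nabla^2\phi\|_{L^2(B(a_i,r_1))}+C.$$

The balls $B(a_i,r_1)$ are disjoint, so (4.9) yields

$$D(v)\le\delta\sqrt\Lambda\,\Big(\sum_i\|H_i\|_{L^2}^2\Big)^{1/2}+O(w/L).$$

Finally, $4\delta^2\Lambda=(6+o(1))\,w^2/L$ by (4.1). ∎

### 4.5 Regularity

Let $x\in\Omega$ and $p\in\partial v(x)$. Call an index $k$ *active* if $u_k(p)=u(p)$. Since $x\in\partial u(p)$, we can write

$$x=\sum_{k\text{ active}}\alpha_ky_k,\qquad y_k\in\partial u_k(p),\quad\alpha_k\ge0,\quad\sum\alpha_k=1.\tag{4.10}$$

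Set $\alpha_0=0$ if $0$ is not active. For $k\ge1$ we have $|y_k-a_k|\le Cr_1$. If $0$ is active, then $p\neq0$ because $u(0)>0$. In that case $y_0\in\partial\Omega$, and $p$ is an outer normal at $y_0$. Since $x\in\Omega$, it follows that $\alpha_0<1$ and $p\in B_R$.

**Lemma 12.** We have $v\in W^{2,\infty}(\Omega)$, and $|\nabla^2v(x)|\le C\min(\varepsilon^{-1},\alpha_0^{-1})$ for almost every $x$.

*Proof.* The convex function $f(y)=v(y)-p\cdot y+u(p)$ is nonnegative. It vanishes on the convex hull of the points $y_k$.

For $k\ge1$, the function $u_k-c\varepsilon|\cdot|^2$ is convex on $\overline{B_R}$. Averaging over the active indices gives

$$u(p')\ge u(p)+x\cdot(p'-p)+c(1-\alpha_0)\varepsilon|p'-p|^2\qquad(|p'|\le R).$$

By (4.7), it follows that $f(x+\xi)\le C|\xi|^2/((1-\alpha_0)\varepsilon)$ for small $\xi$.

If $\alpha_0>0$, write $x=(1-\alpha_0)\bar y+\alpha_0y_0$, where $\bar y$ is a convex combination of the $y_k$ with $k\ge1$. Then $f(\bar y)=0$, and $\bar y$ lies in a fixed compact subset of $\Omega$. For small $\xi$, radial projection from $\bar y$ gives

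$$x+\xi=(1-\alpha')\bar y+\alpha'y',\qquad y'\in\partial\Omega,\quad 0<\alpha'\le\min(1,2\alpha_0),\quad|y'-y_0|\le C|\xi|/\alpha_0.$$

Since $\partial\Omega$ is $C^{1,1}$, we have $f(y')=p\cdot(y_0-y')\le C|y'-y_0|^2$. By convexity, $f(x+\xi)\le C|\xi|^2/\alpha_0$.

Combining the two bounds, for all sufficiently small $\xi$,

$$0\le v(x+\xi)-v(x)-p\cdot\xi\le C\min(\varepsilon^{-1},\alpha_0^{-1})\,|\xi|^2.$$

So the continuous function $C\varepsilon^{-1}|x|^2-v$ has a local supporting affine function at every point, and is therefore convex. Since $v$ is also convex, $v\in W^{2,\infty}(\Omega)$. The last display gives the bound on the Hessian. ∎

### 4.6 The bending energy

**Lemma 13.** $\displaystyle\limsup_{h\to0}\ w\int_\Omega|\nabla^2v|^2\le(1+\eta)\sum_{\{i,j\}\in\mathcal R}\frac{l_{ij}J_{ij}^4}{32}\int_0^1\frac{dt}{\bar m_{ij}(t)}$.

*Proof.* Let $Z$ be the finite set of endpoints of the nonempty sets $F_{ij}$, where a single point counts as its own endpoint. We split $\Omega$ into three parts.

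*The exceptional set.* Let

$$\mathcal B=\{x:\min_i|x-a_i|\le\rho\}\cup\{x:\operatorname{dist}(\nabla v(x),Z)\le\rho\}.$$

We claim that $\int_{\mathcal B}\Delta v\le C\rho$. For the balls, this follows from the divergence theorem and $|\nabla v|\le R$. For $z\in Z$ and $n=1,2$, the function $\partial_nv$ is monotone on lines parallel to the $n$-th axis. So on each such line, the integral of $\partial_{nn}v$ over $\{|\nabla v-z|\le\rho\}$ is at most $2\rho$. This proves the claim.

Since $|\nabla^2v|\le\Delta v$, Lemma 12 gives

$$w\int_{\mathcal B}|\nabla^2v|^2\le Cw\rho/\varepsilon=C/L\to0.$$

*The conical part.* Let $x\notin\mathcal B$, and suppose only one index $i\ge1$ is active at $p=\nabla v(x)$. Since $|x-a_i|>\rho\gg r_1$, (4.10) forces $\alpha_0\ge c\rho$. By Lemma 12, these points contribute at most $Cw\rho^{-2}\to0$.

*The ridges.* Let $x\notin\mathcal B$ be a point where $\nabla v$ is differentiable, and suppose two distinct indices $i,j\ge1$ are active at $p=\nabla v(x)$. On $\overline{B_R}$ we have $|u_k-U_k|\le Cr_1$ for all $k$. Hence

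$$\gamma_i(p)_++|U_i(p)-U_j(p)|\le Cr_1.$$

By compactness, this forces $F_{ij}\ne\emptyset$ for small $h$. By Lemma 4(b), the point $\hat p\in F_{ij}$ nearest to $p$ satisfies $|p-\hat p|\le Cr_1$. So $\operatorname{dist}(\hat p,Z)\ge\rho/2$. In particular, $\{i,j\}$ is a ridge and $|q_{ij}(p)|<J_{ij}/2$. By Lemma 4(c) and $\rho\gg r_1$, no other index is active.

For $e\in\mathcal N_i\setminus\{e_{ij}\}$, the affine function $d_e$ is nonnegative and not identically zero on $F_{ij}$. So $d_e(p)\ge c\rho-Cr_1\gg L^{-4}$, and $\psi_e$ vanishes near $p$. The same holds for the cell $j$ and all $e\in\mathcal N_j\setminus\{e_{ji}\}$.

Put $d=(U_i-U_j)/l_{ij}$. This is $d_{e_{ij}}$ for the cell $i$, and $-d_{e_{ji}}$ for the cell $j$. By the previous paragraph, $\psi_i(p)$ and $\psi_j(p)$ are at most $Cw+r_1|d(p)|$. The equality $u_i(p)=u_j(p)$ then gives $|d(p)|\le Cw$.

By (4.1), the depths $T_{e_{ij}}$ and $T_{e_{ji}}$ are at least $cwL^3\gg|d(p)|$. So near $p$ the positive parts in the definitions of $\psi_{e_{ij}}$ and $\psi_{e_{ji}}$ can be dropped. Writing $G=G_{ij}$ and $q=q_{ij}$, we have near $p$

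$$\begin{aligned}u_i&=\text{affine}+w\,m_{ij}\,G(q)+\varepsilon\sqrt{1+|\cdot|^2},\\ u_j&=\text{affine}+w\,m_{ji}\,G(q)+\varepsilon\sqrt{1+|\cdot|^2}.\end{aligned}\tag{4.11}$$

Choose coordinates with $a_i=(0,0)$ and $a_j=(l_{ij},0)$. By (4.10), $x=(1-\alpha)y_i+\alpha y_j$. Since $x\notin\mathcal B$, both $\alpha$ and $t:=x_1/l_{ij}$ lie in $(0,1)$, and $\alpha=t+O(r_1)$. The gradient $\nabla v$ is constant on $[y_i,y_j]$, so $\nabla^2v(x)$ annihilates a vector of the form $(1,O(r_1))$. Therefore

$$|\nabla^2v(x)|=(1+O(r_1))\,\partial_{22}v(x).\tag{4.12}$$

From $u\ge(1-\alpha)u_i+\alpha u_j$ and (4.11) we get, for fixed $h$ and $p'\to p$,

$$u(p')-u(p)-x\cdot(p'-p)\ge\tfrac12\,w\,\bar m_{ij}(\alpha)\,G''(q(p))\,(p_2'-p_2)^2+o(|p'-p|^2).$$

Take $x'=x+(0,s)$ and $p'=\nabla v(x')$. The left side equals

$$v(x)-v(x')+sp_2'=\tfrac12s^2\,\partial_{22}v(x)+o(s^2),$$

and $p_2'-p_2=s\,\partial_{22}v(x)+o(s)$. Letting $s\to0$ gives

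$$w\,\bar m_{ij}(\alpha)\,G''(q(p))\,(\partial_{22}v(x))^2\le\partial_{22}v(x).$$

With (4.12) and $m_{ij},m_{ji}>0$, this gives

$$w\,|\nabla^2v(x)|^2\le(1+Cr_1)\,\frac{\partial_{22}v(x)}{\bar m_{ij}(t)\,G''(q(\nabla v(x)))}.$$

For fixed $x_1$, the map $x_2\mapsto q(\nabla v(x))$ is Lipschitz and nondecreasing, with derivative $\partial_{22}v$. Changing variables, the points belonging to this ridge contribute at most

$$(1+Cr_1)\,l_{ij}\int_0^1\frac{dt}{\bar m_{ij}(t)}\int_{-J_{ij}/2}^{J_{ij}/2}\frac{dq}{G''(q)}.$$

Now use (4.2) and sum over the ridges. ∎

Since $h^2/\mathcal E_h=w$, Lemmas 11–13 prove Proposition 8.

## 5. Proofs of the theorems

**Proof of Theorem 1.** Lemma 5 gives the unique minimizer and $0<C_*<\infty$. By Lemma 3 and Proposition 8, $\limsup_{h\to0}\inf_{\mathcal A}E_h/\mathcal E_h\le C_*$. Proposition 7, applied to almost minimizers along a sequence realizing the lower limit, shows that the lower limit is at least $C_*$.

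Now let $N=2$, and write $l=l_{12}$, $J=J_{12}$. By the proof of Lemma 5, $K_1^*$ and $K_2^*$ are segments orthogonal to $e_{12}$ and centred at $0$. Such a segment of length $m$ has $\int H_K^2=\pi m^2/4$. The functional is strictly convex and symmetric in the two lengths, so they are equal. Thus

$$C_*=\min_{m>0}\Big(3\pi m^2+\frac{lJ^4}{32\,m}\Big)=\frac3{16}\big(3\pi l^2J^8\big)^{1/3},$$

and the minimum is attained at $m^3=lJ^4/(192\pi)$. ∎

**Proof of Theorem 2.** It suffices to show that every sequence $h\to0$ has a subsequence along which the conclusions hold. Take the subsequence and the tuple $\mathbf K$ from Proposition 7. Then $\mathcal F(\mathbf K)\le C_*$, so $\mathbf K=\mathbf K^*$. This proves the convergence of $\nu_{i,h}$.

Put $W^{ij}(t)=J_{ij}^4/(32\,\bar m_{ij}(t))$, which is bounded. The lower bounds (3.1), (3.9) and (3.11) add up to $C_*$, so each is attained in the limit. In particular, $\int_0^1W_h^{ij}\to\int_0^1W^{ij}$ for every ridge.

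By (3.11) and dominated convergence, $(W^{ij}-W_h^{ij})_+\to0$ in $L^1(0,1)$. Hence $W_h^{ij}\to W^{ij}$ in $L^1(0,1)$, and almost everywhere along a further subsequence.

For almost every $t$, the functions $g_h(t,\cdot)$ are then precompact for locally uniform convergence. Every limit $g$ satisfies (3.10) and $\int(g')^2\le W^{ij}(t)$. By the equality case of Lemma 6, $g$ is the profile stated in the theorem. So $g_h$ converges to this profile almost everywhere.

Finally, the $v_h$ are uniformly Lipschitz near $[a_i,a_j]$. Bounded convergence gives convergence in $L^2((0,1)\times(-Y,Y))$. ∎

## References

[CD] S. Conti and P. Dondl, *A logarithmic lower bound for clamped conical sheets*, arXiv:2612.00263.

[CM] S. Conti and F. Maggi, *Confining thin elastic sheets and folding paper*, Arch. Ration. Mech. Anal. 187 (2008), 1–48.

[F] A. Figalli, *The Monge–Ampère Equation and Its Applications*, European Mathematical Society, 2017, Chapter 2.

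[GO] P. Gladbach and H. Olbermann, *Connecting disclinations by ridges*, arXiv:2405.10097.

[KMP] R. Kupferman, C. Maor and D. Padilla-Garza, *Energy scaling laws for thin elastic sheets with topological defects*, arXiv:2608.23134.

[O] H. Olbermann, *Energy scaling law for a single disclination in a thin elastic sheet*, Arch. Ration. Mech. Anal. 224 (2017), 985–1019.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[S] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[V] S. C. Venkataramani, *Lower bounds for the energy in a crumpled elastic sheet—a minimal ridge*, Nonlinearity 17 (2004), 301–312.
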